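\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\D}{\Diamond}
\newcommand{\SPi}{\mathsf{SPi}}
\newcommand{\Kr}{\mathsf{Kr}}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\push}[1]{#1^{\downarrow}}
\newcommand{\pop}[1]{#1^{\uparrow}}

\title[The degree of undecidability of Kripke completeness]{The Degree of Undecidability of Kripke Completeness for Strictly Positive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

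\begin{document}

\begin{abstract}
Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev proved that Kripke completeness of finitely axiomatised strictly positive modal logics is undecidable. They asked whether this remains true for one diamond, and for axioms with Horn correspondents. We answer both questions positively and find the exact degree of the problem. Completeness is $\Pi^0_2$-complete, already for two diamonds and universal Horn correspondents. With one diamond, it is undecidable even if the frames of the given logic are known to be precisely the reflexive ones. The number two is optimal for Horn correspondents, as the unimodal Horn problem is decidable relative to the halting problem.
\end{abstract}

\maketitle

This paper is about the following algorithmic problem. We are given finitely many implications between modal formulas built from variables, $\top$, $\land$ and diamonds. Is every implication of this kind that is valid in their Kripke frames also derivable from them? We determine how unsolvable this problem is, and study how the answer depends on the number of diamonds and on the first-order conditions that the axioms express.

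\section{Background}

\subsection{Strictly positive logics}
Strictly positive implications are used in description logic, as the axioms of $\mathcal{EL}$ ontologies \cite{BBL}, and in provability logic, as the sequents of reflection calculi \cite{Bek}. Their natural calculus describes meet-semilattices with monotone operators, whereas applications usually interpret them in Kripke frames. The two semantics may disagree.

A general theory of this phenomenon was developed by Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev \cite{K}, whose terminology we follow. They call an \emph{spi-logic} \emph{complete} if the two semantics give it the same theorems, and \emph{complex} if each of its algebras embeds into the algebra of subsets of one of its frames. Earlier embedding theorems are due to Sofronie-Stokkermans \cite{SS}. Logics with linear frames are studied in \cite{KKWZ}.

\subsection{Deciding properties of logics}
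Linial and Post \cite{LP} showed that one cannot recognise axiomatisations of classical propositional logic; see \cite{Bok} for the subsequent history. For Boolean modal logics, Kripke completeness was proved undecidable by Thomason \cite{Th82}. Chagrov's simulation of Minsky machines gives many results of this type \cite[Chapters 16--17]{CZ}, recently also for transitive tense logics \cite{CT}. These constructions use negation, and they do not transfer to our setting: a Boolean modal logic with strictly positive axioms is always Kripke complete, by Sahlqvist's theorem.

The closest earlier result is that of \cite[\S8]{K}: it is undecidable whether a finitely axiomatised spi-logic is complete, and whether it is complex. The proof gives $\Sigma^0_1$-hardness. It takes a new diamond for every state and tape symbol of a Turing machine, and some of its axioms have existential correspondents.

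\section{Research problems and results}

We consider three problems. The first two form the question that closes \cite[\S8]{K}, to which we know of no earlier answer.
\begin{description}
\item[(\emph{one diamond})] Is completeness undecidable for unimodal spi-logics?
\item[(\emph{Horn correspondents})] Is it undecidable for spi-logics whose frames are defined by universal Horn sentences?
\item[(\emph{degree})] Where does completeness lie in the arithmetical hierarchy?
\end{description}

In \S\ref{s:horn}, we prove that being complete and being complex are both $\Pi^0_2$-complete properties, even if every axiom corresponds to an equality-free Horn clause (Theorem~\ref{t:pi2}). In particular, neither the complete nor the incomplete finite sets of axioms can be effectively listed. In \S\ref{s:two}, we obtain the same degree for two diamonds and universal Horn correspondents with equality and negative clauses (Theorem~\ref{t:two}).

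In \S\ref{s:one}, we turn to one diamond. Both properties are undecidable even for logics whose frames are exactly the reflexive frames, and also for logics given by a single axiom with a Horn correspondent (Theorem~\ref{t:one}). This solves the first two problems simultaneously. The same construction gives a continuum of spi-logics with the reflexive frames (Corollary~\ref{c:cont}).

One might hope to combine these results and prove $\Pi^0_2$-hardness for one diamond and Horn correspondents. We show that this is impossible (Theorem~\ref{t:upper}). The exact degree of the unimodal problem is not determined here; see \S\ref{s:concl}.

\section{Preliminaries}

\subsection{Spi-logics and their semantics}
\emph{Sp-formulas} are built from variables and $\top$ by $\land$ and diamonds $\D_R$, where $R$ ranges over a signature. An \emph{sp-implication} has the form $\sigma\to\tau$, for sp-formulas $\sigma$ and $\tau$. A \emph{SLO} is a meet-semilattice with a top element and a monotone operator $\D_R$ for each $R$. It validates $\sigma\to\tau$ if $\sigma\le\tau$ under all valuations.

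We write $\Sigma\vdash\iota$ if $\iota$ can be derived from substitution instances of members of $\Sigma$ and of
\[
p\to p,\qquad p\to\top,\qquad p\land q\to q\land p,\qquad p\land q\to p
\]
by the rules
\[
\frac{\sigma\to\tau\quad\tau\to\varrho}{\sigma\to\varrho},\qquad
\frac{\sigma\to\tau\quad\sigma\to\varrho}{\sigma\to\tau\land\varrho},\qquad
\frac{\sigma\to\tau}{\D_R\sigma\to\D_R\tau}.
\]
This holds iff $\iota$ is valid in all SLOs validating $\Sigma$ \cite[\S3.3]{K}. The \emph{spi-logic} $\SPi+\Sigma$ is the set $\{\iota\mid\Sigma\vdash\iota\}$.

For a frame $\F$, we denote by $\F^\star$ the SLO of all subsets of $\F$, in which $\D_RX$ consists of the points with an $R$-successor in $X$. We admit the empty frame, so that the one-element SLO has this form too. We write $\Sigma\models_\Kr\iota$ if $\iota$ is valid in all frames for $\Sigma$. The logic $\SPi+\Sigma$ is \emph{complete} if $\Sigma\models_\Kr\iota$ implies $\Sigma\vdash\iota$. It is \emph{complex} if every SLO validating $\Sigma$ embeds into $\F^\star$ for some frame $\F$ for $\Sigma$. Complex logics are complete.

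The frames for an sp-implication are defined by a computable first-order sentence, its \emph{correspondent} \cite[\S5]{K}. A \emph{Horn-implication} is an sp-implication with a correspondent of the form $\forall\vec x\,(\varphi\to R(x_i,x_j))$, where $\varphi$ is a conjunction of relational atoms. More generally, $\Sigma$ has a \emph{universal Horn correspondent} if its frames are defined by universal Horn sentences, in which equality and falsehood may occur as conclusions.

\subsection{Three known facts}
A \emph{filter} of a SLO is a non-empty subset closed upwards and under $\land$. It is \emph{proper} if it is not the whole algebra. We put $\D_R[V]=\{\D_Rv\mid v\in V\}$.

\begin{fact}[{\cite[\S4.1.2]{K}}]\label{f:filters}
Let $\F$ be a frame on the set of all filters of a SLO $\A$. Suppose that, for every $R$,
\begin{itemize}
\item[(F1)] $U\,R\,V$ implies $\D_R[V]\subseteq U$;
\item[(F2)] if $\D_Rd\in U$, then $U\,R\,V$ for some $V$ containing $d$.
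\end{itemize}
Then $d\mapsto\{U\mid d\in U\}$ embeds $\A$ into $\F^\star$.
\end{fact}

\begin{fact}[{\cite{SS}, \cite[\S\S4.1, 5.1.1]{K}}]\label{f:refl}
The logics $\SPi+\emptyset$, $\SPi+\{p\to\D p\}$ and $\SPi+\{p\land\D^h\top\to\D p\}$, for $h<\omega$, are complex.
\end{fact}

\begin{fact}[{\cite[\S9.3]{K}}]\label{f:rules}
$\SPi+\Sigma$ is complex iff every quasiequation that holds in $\F^\star$, for all frames $\F$ for $\Sigma$, holds in all SLOs validating $\Sigma$.
\end{fact}

\section{Spi-logics with universal Horn correspondents}\label{s:horn}

\begin{theorem}\label{t:pi2}
Given a finite set $\Sigma$ of sp-implications, it is $\Pi^0_2$-complete to decide whether $\SPi+\Sigma$ is complete, and also whether it is complex. Both problems are $\Pi^0_2$-hard for sets of Horn-implications.
\end{theorem}

\begin{proof}
Validity of an sp-implication or a quasiequation in all SLOs for $\Sigma$ is an instance of first-order consequence. So is its validity in all frames for $\Sigma$, with variables read as unary predicates. Both relations are therefore recursively enumerable. Each of our two properties says that the second relation is contained in the first (use Fact~\ref{f:rules}), which is a $\Pi^0_2$ condition.

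For hardness, let $W_e$ be the $e$th recursively enumerable set. The set of those $e$ for which $W_e$ is infinite is $\Pi^0_2$-complete \cite{Soare}. Fix $e$, and put
\[
X=\{n<\omega\mid m\in W_e\text{ for some }m\ge n\}.
\]
This set is recursively enumerable and closed downwards, and $X=\omega$ iff $W_e$ is infinite. We compute from $e$ a finite set $\Sigma_e$ of Horn-implications whose logic is complex if $X=\omega$, and incomplete otherwise.

\smallskip\noindent\emph{A context-free language.}
We use standard facts about automata \cite{HU}. Take a two-stack automaton that accepts $n$, written in unary on its first stack, iff $n\in X$. Let $\Gamma$ be the alphabet of the second stack. This stack is initially empty and is accessed only by operations $\push\gamma$ (push $\gamma$) and $\pop\gamma$ (pop the top symbol, which must be $\gamma$). We may assume that, whatever the contents of the second stack, every sequence of instructions leading to acceptance pushes a special symbol $\#$ as its first operation on this stack, pops $\#$ as its last, and does not use $\#$ in between.

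Now let the automaton run without checking whether its operations on the second stack are possible. Let $K$ be the set of words $A^nBz$, where $A,B$ are new letters and $z$ lists the operations on the second stack in such an accepting run on $n$. A pushdown automaton recognises $K$, so $K$ is context-free. Moreover:
\begin{itemize}
\item[(K1)] if $n\in X$, then $A^nBz\in K$ for some $z$ that takes the empty stack to itself;
\item[(K2)] if $A^nBz\in K$ and $z$ can be executed from some stack, then $n\in X$.
\end{itemize}
Indeed, in (K2), $z$ never looks below the $\#$ it pushes, so the run is a genuine one.

Take further letters $E$, $C_\gamma$ and $\bar C_\gamma$, for $\gamma\in\Gamma$. Let $\mathcal L$ consist of all words obtained from words of $K$ by prefixing $E$, replacing each $\push\gamma$ by a word in $A^*EC_\gamma$, and replacing each $\pop\gamma$ by a word in $\bar C_\gamma EA^*$. This language is context-free and does not contain the empty word. Compute a grammar for it in Chomsky normal form, with start symbol $I$. By a \emph{rule} we mean a production of this grammar or one of the additional productions $C_\gamma\Rightarrow I$.

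\smallskip\noindent\emph{The axioms.}
The \emph{two-way} symbols of the signature are $A,B,E,C_\gamma,\bar C_\gamma$, the nonterminals $N$, and a copy $\bar N$ of each nonterminal. We put $\bar A=A$, $\bar B=B$, $\bar E=E$ and $\bar{\bar R}=R$. The remaining symbols are $G$ and $P_\gamma$, for $\gamma\in\Gamma$. The set $\Sigma_e$ consists of
\begin{align}
&p\land\D_Rq\to\D_R(q\land\D_{\bar R}p),\label{a:conv}\\
&\D_{R_1}\dots\D_{R_l}p\to\D_Np,\qquad \D_{\bar R_l}\dots\D_{\bar R_1}p\to\D_{\bar N}p,\label{a:rule}\\
&\D_A\D_{P_\gamma}p\to\D_{P_\gamma}p,\qquad \D_E\D_{P_\gamma}p\to\D_{C_\gamma}p,\label{a:carry}\\
&\D_Eq\land\D_{P_\gamma}p\to\D_{P_\gamma}(p\land\D_{\bar C_\gamma}q),\label{a:back}\\
&\D_Gp\to\D_G(p\land\D_Bp),\qquad \D_Gp\to\D_G(p\land\D_{P_\gamma}p),\label{a:loop}
\end{align}
for all two-way $R$, all rules $N\Rightarrow R_1\dots R_l$ and all $\gamma\in\Gamma$. These are Horn-implications. Their correspondents say, respectively:
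\begin{itemize}
\item[(\ref{a:conv})] $\bar R$ is the converse of $R$;
\item[(\ref{a:rule})] $R_1\circ\dots\circ R_l\subseteq N$ and $\bar R_l\circ\dots\circ\bar R_1\subseteq\bar N$;
\item[(\ref{a:carry})] $A\circ P_\gamma\subseteq P_\gamma$ and $E\circ P_\gamma\subseteq C_\gamma$;
\item[(\ref{a:back})] $y\,E\,x$ and $y\,P_\gamma\,s$ imply $s\,\bar C_\gamma\,x$;
\item[(\ref{a:loop})] $x\,G\,s$ implies $s\,B\,s$ and $s\,P_\gamma\,s$.
\end{itemize}
In a frame validating \eqref{a:rule}, every walk labelled by a word in $\mathcal L$ joins a pair in $I$, and so a pair in each $C_\gamma$.

Axioms of the form \eqref{a:loop} occur in Beklemishev's example of incompleteness reported in \cite[\S5.1.2]{K}. Here they work as follows. In a frame they create a $P_\gamma$-loop, but in an algebra they only provide a $P_\gamma$-edge to a copy of the point. Such copies form a tree, which serves as the second stack. An accepting computation over this tree compensates for the missing loop.

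\begin{claim}\label{c:pos}
Suppose $X=\omega$. For every SLO $\A$ validating $\Sigma_e$, there is a frame for $\Sigma_e$ on the set of all filters of $\A$ that satisfies \textup{(F1)} and \textup{(F2)}.
\end{claim}

\begin{proof}
We define the relations in three steps. Condition (F1) will be part of each definition.

\emph{Step 1: two-way symbols.} As in the treatment of symmetry in \cite[\S5.1.2]{K}, let
\[
U\,R\,V\quad\text{iff}\quad\D_R[V]\subseteq U\ \text{ and }\ \D_{\bar R}[U]\subseteq V.
\]
The correspondent of \eqref{a:conv} holds by definition, and those of \eqref{a:rule} hold because $\A$ validates \eqref{a:rule}. To check (F2), suppose $\D_Rd\in U$. Let $V$ consist of the elements above some $d\land\D_{\bar R}u$ with $u\in U$. Then $V$ is a filter containing $d$ and $\D_{\bar R}[U]$, and $\D_R[V]\subseteq U$ by \eqref{a:conv}.

\emph{Step 2: the symbols $P_\gamma$.} Let $\sim$ be the reflexive and transitive closure of the symmetric relation $A$. By \eqref{a:carry},
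\begin{equation}\label{e:inv}
U\sim U'\quad\text{implies}\quad(\D_{P_\gamma}d\in U\iff\D_{P_\gamma}d\in U').
\end{equation}
Put $\Ex(U)=\{Y\mid Y\,E\,U'\text{ for some }U'\sim U\}$, and let
\[
U\,P_\gamma\,V\quad\text{iff}\quad\D_{P_\gamma}[V]\subseteq U\ \text{ and }\ Y\,C_\gamma\,V\text{ for all }Y\in\Ex(U).
\]
By \eqref{e:inv}, this condition depends only on the $\sim$-class of $U$, so $A\circ P_\gamma\subseteq P_\gamma$. The inclusion $E\circ P_\gamma\subseteq C_\gamma$ is immediate. Together with \eqref{a:conv}, it gives the correspondent of \eqref{a:back}. We prove the following strong form of (F2):
\begin{equation}\label{e:ext}
\text{if $V_0$ is a filter with $\D_{P_\gamma}[V_0]\subseteq U$, then $U\,P_\gamma\,V$ for some $V\supseteq V_0$.}
\end{equation}
Let $V$ be the filter generated by $V_0$ and all the sets $\D_{\bar C_\gamma}[Y]$ with $Y\in\Ex(U)$. Suppose that $\D_{P_\gamma}d\in U$, $y\in Y$ and $Y\,E\,U'\sim U$. Then $U'$ contains $\D_Ey$ and $\D_{P_\gamma}d$. By \eqref{a:back} and \eqref{e:inv}, we get $\D_{P_\gamma}(d\land\D_{\bar C_\gamma}y)\in U$. Starting with $d\in V_0$ and adding one generator at a time, we obtain $\D_{P_\gamma}[V]\subseteq U$. Next, if $v\in V$ and $Y\,E\,U'\sim U$, then $\D_{P_\gamma}v\in U'$. Hence $\D_E\D_{P_\gamma}v\in Y$, and $\D_{C_\gamma}v\in Y$ by \eqref{a:carry}. Thus $Y\,C_\gamma\,V$, which proves \eqref{e:ext}.

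\emph{Step 3: the symbol $G$.} Call a filter $V$ \emph{closed} if $\D_B[V]\subseteq V$ and $\D_{P_\gamma}[V]\subseteq V$ for all $\gamma$. Let
\[
U\,G\,V\quad\text{iff}\quad\D_G[V]\subseteq U\ \text{ and $V$ is closed.}
\]
If $\D_Gd\in U$, put $d_0=d$ and $d_{i+1}=d_i\land\D_Bd_i\land\bigwedge_{\gamma}\D_{P_\gamma}d_i$. Repeated use of \eqref{a:loop} gives $\D_Gd_i\in U$ for all $i$. The filter generated by the $d_i$ is closed, so (F2) holds.

It remains to check the correspondents of \eqref{a:loop}. Let $V$ be closed. Clearly $V\,B\,V$. To obtain $V\,P_\gamma\,V$, we must show that $Y\,C_\gamma\,V$ for each $Y\in\Ex(V)$.

There is a walk from $Y$ to $V$ labelled $EA^n$, for some $n$. Reversing it, we see that $\D_A^n\D_E\top\in V$. We now choose filters $V_w\supseteq V$, for $w\in\Gamma^*$, starting with $V_\varepsilon=V$. Suppose $V_w$ has been chosen. It contains $\D_A^n\D_E\top$, so by (F2) there is a walk labelled $A^nE$ from $V_w$ to some filter $Y_w$. Note that $Y_w\in\Ex(V_w)$. For $\delta\in\Gamma$ we have $\D_{P_\delta}[V]\subseteq V\subseteq V_w$. So \eqref{e:ext} gives $V_{w\delta}\supseteq V$ with $V_w\,P_\delta\,V_{w\delta}$, whence $Y_w\,C_\delta\,V_{w\delta}$.

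Thus a walk labelled $A^nEC_\delta$ leads from $V_w$ to $V_{w\delta}$, and its reverse is labelled $\bar C_\delta EA^n$. Since $n\in X$, we can take $z$ as in (K1). Go from $Y$ to $V$ along $EA^n$, use the $B$-loop at $V$, and then follow $z$ through the $V_w$, returning to $V$. The label of this walk is in $\mathcal L$. Therefore $Y\,C_\gamma\,V$.
\end{proof}

\begin{claim}\label{c:neg}
Suppose $X\ne\omega$. Then there are an sp-implication $\iota$ with $\Sigma_e\models_\Kr\iota$ and a subalgebra $\A$ of some $\F^\star$ such that $\A$ contains $\emptyset$, validates $\Sigma_e$ and refutes $\iota$.
\end{claim}

\begin{proof}
Choose $n\notin X$ and $\gamma_0\in\Gamma$, and let
\[
\iota=\bigl(\D_G\D_A^n\D_E\top\to\D_G\D_{\bar C_{\gamma_0}}\top\bigr).
\]
Suppose $x\,G\,s\,A^n\,y\,E\,y'$ in a frame for $\Sigma_e$. Then $s\,P_{\gamma_0}\,s$ by \eqref{a:loop}, and $y\,P_{\gamma_0}\,s$ by \eqref{a:conv} and \eqref{a:carry}. So $s\,\bar C_{\gamma_0}\,y'$ by \eqref{a:back}. Hence $\Sigma_e\models_\Kr\iota$.

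The frame $\F$ consists of a point $o$ and the pairs $(w,j)$ with $w\in\Gamma^*$ and $0\le j\le n$. Its edges are
\begin{gather*}
o\,G\,(\varepsilon,0),\qquad (w,0)\,B\,(w,0),\qquad (w,n)\,E\,(w,n),\qquad (w,j)\,A\,(w,j')\ \text{ if }|j-j'|=1,\\
(w,j)\,P_\gamma\,(w\gamma,0),\qquad (w,n)\,C_\gamma\,(w\gamma,0),\qquad (w\gamma,0)\,\bar C_\gamma\,(w,n).
\end{gather*}
A nonterminal $N$ is interpreted by the pairs joined by a walk whose label is a terminal word derivable from $N$ in the grammar. We interpret $\bar N$ by the converse relation.

We show that $I$ is empty. Suppose a walk has a label in $\mathcal L$, obtained from $A^lBz\in K$. Its initial part $EA^lB$ goes from some $(w,n)$ to $(w,0)$, so $l\ge n$. The rest of the walk executes $z$ on the first coordinate. By (K2), $l\in X$, contrary to $n\notin X$.

It follows that $\F$ satisfies the conditions for the rules $C_\gamma\Rightarrow I$. The other correspondents of \eqref{a:conv}--\eqref{a:back} hold by construction.

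For $\gamma\in\Gamma$, the map $f_\gamma(w,j)=(\gamma w,j)$ preserves all edges between points other than $o$. Let $\A$ consist of the sets $Z$ such that $(w,j)\in Z$ implies $f_\gamma(w,j)\in Z$, for all $w,j,\gamma$. Since $o$ has no predecessors, $\A$ is a subalgebra of $\F^\star$. It validates \eqref{a:loop}: the only $G$-successor $(\varepsilon,0)$ has a $B$-loop, and every set in $\A$ containing it contains its $P_\gamma$-successor $(\gamma,0)$. Finally, $\iota$ fails at $o$, because $(\varepsilon,0)$ has no $\bar C_{\gamma_0}$-successor.
\end{proof}

By Claim~\ref{c:pos} and Fact~\ref{f:filters}, $\SPi+\Sigma_e$ is complex if $W_e$ is infinite. By Claim~\ref{c:neg}, it is incomplete otherwise.
\end{proof}

\section{Spi-logics with two diamonds}\label{s:two}

The signature of $\Sigma_e$ depends on $e$. We now remove this dependence by a simulation in the spirit of Thomason \cite{Th74}. Negation is not available, so we tell the original points from the auxiliary ones by their height along a functional relation.

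\begin{theorem}\label{t:two}
For finite sets $\Sigma$ of sp-implications with two diamonds, it is $\Pi^0_2$-complete to decide whether $\SPi+\Sigma$ is complete, and also whether it is complex. Both problems are $\Pi^0_2$-hard for sets with universal Horn correspondents.
\end{theorem}

\begin{proof}
Rename the signature of $\Sigma_e$ as $R_1,\dots,R_k$. In the signature $\{R,S\}$, put $\mu=\D_S^k\top$ and $\zeta=\D_S^{k+1}\top$, and define
\[
\top^\flat=\mu,\qquad p^\flat=p\land\mu,\qquad(\sigma\land\tau)^\flat=\sigma^\flat\land\tau^\flat,\qquad(\D_{R_i}\sigma)^\flat=\mu\land\D_S^i\D_R\sigma^\flat.
\]
Let $\Sigma_e^\flat$ consist of the translations $\sigma^\flat\to\tau^\flat$ of all $\sigma\to\tau$ in $\Sigma_e$, together with
\begin{equation}\label{a:aux}
\D_Sp\land\D_Sq\to\D_S(p\land q),\qquad\zeta\to p,\qquad\D_R\zeta\to p.
\end{equation}
A frame $\F$ validates \eqref{a:aux} iff $S$ is a partial function without paths of length $k+1$. Call a point of such a frame \emph{main} if it satisfies $\mu$. Let $\F^\sharp$ be the frame on the main points in which $R_i$ is the restriction of $S^i\circ R$. Then $\sigma^\flat$ holds at $x$ iff $x$ is main and $\sigma$ holds at $x$ in $\F^\sharp$. Hence
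\begin{equation}\label{e:sharp}
\F\models\iota^\flat\quad\text{iff}\quad\F^\sharp\models\iota.
\end{equation}
A Horn clause about $\F^\sharp$ becomes a Horn clause about $\F$ as follows. For each of its variables $x$, add a chain $x\,S\,x^1\,S\cdots S\,x^k$ to the premises, and replace each atom $R_i(x,y)$ by $R(x^i,y)$. So $\Sigma_e^\flat$ has a universal Horn correspondent.

\begin{claim}
If $W_e$ is infinite, then $\SPi+\Sigma_e^\flat$ is complex.
\end{claim}

\begin{proof}
Let $\A$ be a SLO with more than one element validating $\Sigma_e^\flat$. The value $0$ of $\zeta$ is its least element, and $\D_R0=\D_S0=0$. The elements below $\mu$ form a SLO $\B$ with the operators $d\mapsto\mu\land\D_S^i\D_Rd$, and $\B$ validates $\Sigma_e$. Take the frame on the filters of $\B$ given by Claim~\ref{c:pos}. The operators of $\B$ preserve $0$, so by (F1) the proper filters form a generated subframe $\G$. It validates $\Sigma_e$ and satisfies (F1) and (F2). The map $U\mapsto U\cap\B$ is a bijection from the proper filters of $\A$ containing $\mu$ onto $\G$.

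For a proper filter $U$ of $\A$, put $U^j=\{d\mid\D_S^jd\in U\}$. By \eqref{a:aux}, $U^j$ is empty or a proper filter, and it is empty for $j>k$. Let $\F$ consist of the pairs $(U,j)$ with $U^j\ne\emptyset$. Its $S$-edges go from $(U,j)$ to $(U,j+1)$. Its $R$-edges end in points of the form $(V,0)$, and we let $(U,j)\,R\,(V,0)$ iff
\[
\begin{cases}
(U\cap\B)\,R_j\,(V\cap\B)\text{ in }\G,&\text{if $\mu\in U$, $\mu\in V$ and $j\ge1$},\\
\D_R[V]\subseteq U^j,&\text{otherwise.}
\end{cases}
\]
Then $\F$ validates \eqref{a:aux}, and its main points are the $(U,0)$ with $\mu\in U$. So $\F^\sharp$ is isomorphic to $\G$, and $\F\models\Sigma_e^\flat$ by \eqref{e:sharp}.

The map $d\mapsto\{(U,j)\mid d\in U^j\}$ preserves $\top$, $\land$ and $\D_S$. It is injective: if $d\not\le d'$, the principal filter of $d$ is proper and omits $d'$. It remains to consider $\D_R$.

If $(U,j)\,R\,(V,0)$, then $\D_R[V]\subseteq U^j$. In the first case of the definition, this follows by applying (F1) in $\G$ to $v\land\mu$, for $v\in V$. Conversely, let $\D_Rd\in U^j$, so that $d\ne0$. If $\mu\in U$, $j\ge1$ and $d\le\mu$, then (F2) in $\G$ gives an $R$-successor $(V,0)$ of $(U,j)$ with $d\in V$. Otherwise, the principal filter of $d$ gives such a successor by the second case.
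\end{proof}

\begin{claim}
If $W_e$ is finite, then $\SPi+\Sigma_e^\flat$ is incomplete.
\end{claim}

\begin{proof}
Take $\iota$, $\A$ and $\F$ from Claim~\ref{c:neg}. By \eqref{e:sharp}, $\Sigma_e^\flat\models_\Kr\iota^\flat$. Form a frame on $\F\times\{0,\dots,k\}$ with the edges $(x,j)\,S\,(x,j+1)$, and $(x,i)\,R\,(y,0)$ whenever $x\,R_i\,y$. The sets $\bigcup_jZ_j\times\{j\}$ with all $Z_j\in\A$ are closed under the operations. This algebra validates \eqref{a:aux}, and it validates exactly those translations whose originals are valid in $\A$. So it validates $\Sigma_e^\flat$ and refutes $\iota^\flat$.
\end{proof}

The two claims give hardness. The upper bounds are in Theorem~\ref{t:pi2}.
\end{proof}

\section{Unimodal spi-logics}\label{s:one}

From now on there is one diamond. The \emph{depth} of a formula is its maximal nesting of diamonds. In $\SPi+\emptyset$, a formula of depth $n$ implies $\D^n\top$, and it is equivalent to $\D^n\top$ if it has no variables.

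\subsection{Undecidability of completeness}

\begin{theorem}\label{t:one}
$(i)$ For finite unimodal sets $\Sigma$ whose frames are exactly the reflexive frames, it is $\Sigma^0_1$-complete to decide whether $\SPi+\Sigma$ is complete, and also whether it is complex.

$(ii)$ Given a single unimodal Horn-implication $\iota$, it is undecidable whether $\SPi+\{\iota\}$ is complete, and also whether it is complex.
\end{theorem}

The starting point is the observation in \cite[\S5.1.1]{K} that $p\to\D\D(p\land\D p)$ defines reflexivity but does not derive $p\to\D p$. We make the derivation of $p\to\D p$ depend on a Minsky machine, following Chagrov's scheme \cite{CZ}. The variable-free formulas now form a chain and cannot name the states of the machine. We therefore first build labels from a variable.

Fix $m\ge1$ and a variable $p$. For $1\le i\le m$, put
\[
\lambda_i=\D^ip\land\D^{2m+2-i}(p\land\D p),\qquad\lab i\varphi=\D(\D^m\lambda_i\land\varphi).
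\]

\begin{lemma}\label{l:labels}
Let $V$ be a non-empty directed graph with a labelling $\ell\colon V\to\{1,\dots,m\}$. There is a frame $\F$ containing $V$ and three further points $r,s,t$ with the following properties. The only irreflexive point is $r$, the successors of $r$ are $t$ and the points of $V$, and both $s$ and $t$ see all these successors. Moreover, in every model on $\F$ in which $p$ has the value $\{r,s\}$:
\begin{itemize}
\item[(a)] $\lab i\varphi$ holds at $r$ iff $\varphi$ holds at some $v\in V$ with label $i$;
\item[(b)] for $v\in V$ and $i\ne\ell(v)$, $\lab i\varphi$ holds at $v$ iff $\varphi$ holds at some successor of $v$ in the graph $V$ with label $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $V$ the points $r,s,t$ and the directed paths
\[
a_{m-1}\to\dots\to a_0=r,\qquad b_{2m}\to\dots\to b_0=s,\qquad d_{i,m-1}\to\dots\to d_{i,0}\quad(1\le i\le m).
\]
Add the edges $d_{i,0}\to a_{i-1}$ and $d_{i,0}\to b_{2m+1-i}$, and $v\to d_{\ell(v),m-1}$ for $v\in V$. Let each of $r,s,t$ see $t$ and all of $V$. Finally, put a loop on every point except $r$.

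Let $p$ have the value $\{r,s\}$. Then $p\land\D p$ holds only at $s$. So $\lambda_i$ can only hold at points within distance $i$ of $\{r,s\}$ and within distance $2m+2-i$ of $s$. We consider the points in turn.
\begin{itemize}
\item[--] A path to $s$ from $V$, $t$ or any $a_j$ has length at least $2m+2$. So no $\lambda_i$ holds at these points.
\item[--] For $d_{i,j}$, the two distances are $i+j$ and $2m+2-i+j$. So $\lambda_{i'}$ holds at $d_{i,j}$ iff $j=0$ and $i'=i$.
\item[--] No $\lambda_i$ holds at $b_j$ for $j>m$.
\end{itemize}
Now look at what can be reached in $m$ steps. From $t$, we reach no point satisfying any $\lambda_i$. From $v\in V$, the only such point is $d_{\ell(v),0}$. From $d_{i,m-1}$, the only such point is $d_{i,0}$, because $2m+1-i>m$. Hence $\D^m\lambda_i$ fails at $t$, holds at $v\in V$ iff $i=\ell(v)$, and fails at $d_{i',m-1}$ for $i'\ne i$. This gives (a). It also gives (b), since the successors of $v$ in $\F$ are its successors in the graph, $v$ itself and $d_{\ell(v),m-1}$.
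\end{proof}

For the frame of Lemma~\ref{l:labels}, let
\[
\A_V=\{Z\subseteq\F\mid r\in Z\text{ implies }s,t\in Z\}\cup\bigl\{\{r,s\}\bigr\}.
\]
This family is closed under intersections. It is closed under $\D$ because $s$ and $t$ see all successors of $r$. So $\A_V$ is a subalgebra of $\F^\star$. It refutes $p\to\D p$ at $r$ when $p$ is $\{r,s\}$.

Call an sp-implication \emph{anchored} if its antecedent has the form $p\land\D\varphi_1\land\dots\land\D\varphi_n$, with $n\ge0$, and its consequent is a conjunction of formulas $\D\psi$, where each $\psi$ is built from $\top,p,\D\varphi_1,\dots,\D\varphi_n$ by $\land$ and $\D$.

\begin{lemma}\label{l:anch}
An anchored implication is valid at every reflexive point of any frame. It is valid in $\A_V$ if it holds at $r$ in all models in which $p$ has the value $\{r,s\}$.
\end{lemma}

\begin{proof}
Suppose the antecedent holds at $w$. Suppose also that $w$ has a reflexive successor $u$ that satisfies $p$ and sees all successors of $w$. Then $p$ and all the $\D\varphi_j$ hold at $u$. By reflexivity, so does every $\psi$ built from them, and the consequent holds at $w$. If $w$ is reflexive, we can take $u=w$. If $w=r$ and the value of $p$ is in $\A_V$, we can take $u=t$ unless that value is $\{r,s\}$.
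\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
$(i)$ If the frames for $\Sigma$ are the reflexive ones, then $\Sigma\subseteq\SPi+\{p\to\D p\}$ by Fact~\ref{f:refl}. So each of the two properties is equivalent to $\Sigma\vdash p\to\D p$, which is a $\Sigma^0_1$ condition.

For hardness, let $M$ be a two-counter machine with states $Q$, initial state $q_0$ and halting state $q_h$. Its instructions are tuples $(q,k,o,q')$ with $k\in\{1,2\}$ and $o\in\{+,-,0\}$. Such an instruction changes the state from $q$ to $q'$ and, respectively, increments counter $k$, decrements it (if it is positive), or checks that it is zero. It is $\Sigma^0_1$-complete to decide whether $M$ \emph{halts}, that is, reaches $q_h$ from the configuration $(q_0,0,0)$ \cite{Min}.

The labels are the states and six \emph{counter labels} $0_k,1_k,2_k$, for $k=1,2$. We identify them with $1,\dots,m$. Let $\ell(k,n)$ be $0_k$ if $n=0$, $1_k$ if $n$ is odd, and $2_k$ otherwise. Put $0_k^+=2_k^+=1_k$ and $1_k^+=2_k$. Then $\ell(k,n+1)=\ell(k,n)^+\ne\ell(k,n)$. The values of the counters are represented by
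\[
\theta_{k,0}=\lab{0_k}\top,\qquad\theta_{k,n+1}=\lab{\ell(k,n+1)}\theta_{k,n}.
\]
With new variables $x$ and $y$, let $\Sigma_M$ consist of
\begin{align}
&p\to\theta_{1,0}\land\theta_{2,0}\land\lab{q_0}(\theta_{1,0}\land\theta_{2,0}),\label{u:start}\\
&p\land\lab ix\to\lab{i^+}\lab ix,\quad\text{for every counter label $i$},\label{u:count}\\
&p\land\xi\land\eta\land\lab q(\alpha\land\eta)\to\lab{q'}(\beta\land\eta),\label{u:step}\\
&p\land\lab{q_h}\top\to\D p.\label{u:halt}
\end{align}
There is an instance of \eqref{u:step} for each instruction $(q,k,o,q')$, each label $i$ of counter $k$ and each label $j$ of the other counter, where we require $i=0_k$ if $o$ is $0$. In this instance, $\xi=\lab ix$, $\eta=\lab jy$, and
\[
(\alpha,\beta)=\begin{cases}(\xi,\lab{i^+}\xi),&\text{if $o$ is $+$},\\(\lab{i^+}\xi,\xi),&\text{if $o$ is $-$},\\(\xi,\xi),&\text{if $o$ is $0$}.\end{cases}
\]
All these implications are anchored, so they are valid in reflexive frames. Conversely, suppose \eqref{u:start} holds at $w$ when $p$ is $\{w\}$. Then some point satisfies $p\land\D p$, so $w$ is reflexive. Thus the frames for $\Sigma_M$ are exactly the reflexive ones.

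\begin{claim}\label{c:halts}
If $M$ halts, then $\Sigma_M\vdash p\to\D p$.
\end{claim}

\begin{proof}
By \eqref{u:start} and \eqref{u:count}, we derive $p\to\theta_{k,n}$ for all $k$ and $n$. We show by induction that $p\to\lab q(\theta_{1,n_1}\land\theta_{2,n_2})$ is derivable for every reachable configuration $(q,n_1,n_2)$. The basis is \eqref{u:start}. For a step on counter $k$, use \eqref{u:step}. Choose $i$ and a substitution for $x$ so that $\xi$ becomes $\theta_{k,n_k-1}$ for a decrement, and $\theta_{k,n_k}$ otherwise. Choose $j$ and a substitution for $y$ so that $\eta$ represents the other counter. In the end we obtain $p\to\lab{q_h}\top$, and \eqref{u:halt} applies.
\end{proof}

\begin{claim}\label{c:runs}
If $M$ does not halt, then some $\A_V$ validates $\Sigma_M$.
\end{claim}

\begin{proof}
Let $V$ consist of the pairs $(k,n)$, labelled by $\ell(k,n)$, and the reachable configurations, labelled by their states. The edges go from $(k,n+1)$ to $(k,n)$, and from $(q,n_1,n_2)$ to $(1,n_1)$ and $(2,n_2)$. By Lemma~\ref{l:anch}, it suffices to check the axioms at $r$ when $p$ is $\{r,s\}$. We use (a) and (b) of Lemma~\ref{l:labels} throughout.

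Axiom \eqref{u:start} holds because $(q_0,0,0)\in V$. For \eqref{u:count}, if $(k,n)$ has label $i$ and satisfies $x$, then $(k,n+1)$ has label $i^+$ and satisfies $\lab ix$. The antecedent of \eqref{u:halt} is false, since no point has label $q_h$.

If the antecedent of \eqref{u:step} holds at $r$, then $\alpha\land\eta$ holds at a reachable configuration $(q,n_1,n_2)$. There are three cases.
\begin{itemize}
\item[--] If $o$ is $+$, then $(k,n_k)$ has label $i$ and satisfies $x$. So $(k,n_k+1)$ has label $i^+$ and satisfies $\xi$.
\item[--] If $o$ is $-$, then $(k,n_k)$ has label $i^+$ and satisfies $\xi$. So $n_k>0$, and $(k,n_k-1)$ has label $i$ and satisfies $x$.
\item[--] If $o$ is $0$, then $(k,n_k)$ has label $0_k$. So $n_k=0$.
\end{itemize}
In each case the instruction is applicable, and the resulting configuration satisfies $\beta$. It also satisfies $\eta$, because the other counter is unchanged. Hence the consequent holds at $r$.
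\end{proof}

Since $\A_V$ refutes $p\to\D p$, the two claims prove $(i)$.

$(ii)$ Let $\sigma_j\to\tau_j$ be the members of $\Sigma_M$, with their variables renamed apart. Let $h$ be the maximal depth of the $\sigma_j$, and put
\[
\iota_M=\Bigl(\bigwedge\nolimits_j\sigma_j\to\bigwedge\nolimits_j\tau_j\Bigr),\qquad\kappa=(p\land\D^h\top\to\D p).
\]
The frames for $\kappa$ are those in which every point that starts a path of length $h$ is reflexive. They validate $\iota_M$ by Lemma~\ref{l:anch}. Substituting $\top$ for the variables outside $\sigma_j$, we derive $\sigma_j\land\D^h\top\to\tau_j$ from $\iota_M$. Applied to \eqref{u:start}, this shows that every frame for $\iota_M$ validates $\kappa$. So $\iota_M$ is a Horn-implication with the same frames as $\kappa$.

If $M$ halts, the proof of Claim~\ref{c:halts} works with the antecedent $p\land\D^h\top$ in place of $p$, and derives $\kappa$ from $\iota_M$. By Fact~\ref{f:refl}, $\SPi+\{\iota_M\}$ then equals $\SPi+\{\kappa\}$ and is complex. If $M$ does not halt, the algebra of Claim~\ref{c:runs} validates $\iota_M$ and refutes $\kappa$ at $r$. So the logic is incomplete.
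\end{proof}

The construction also gives one case of the problem on degrees of incompleteness raised in \cite[\S10]{K}.

\begin{corollary}\label{c:cont}
There are $2^{\aleph_0}$ unimodal spi-logics whose frames are exactly the reflexive frames.
\end{corollary}

\begin{proof}
For $Y\subseteq\omega$, define $V$ as in Claim~\ref{c:runs}, but with the configurations $(q_0,n,0)$ for $n\in Y$. Let $L_Y$ consist of the members of $\SPi+\{p\to\D p\}$ that are valid in $\A_V$. By Lemmas~\ref{l:labels} and \ref{l:anch}, $L_Y$ contains $p\to\theta_{1,0}$, so its frames are the reflexive ones. By the same lemmas, it contains $p\land\lab{q_0}\theta_{1,n}\to\D p$ iff $n\notin Y$.
\end{proof}

\subsection{An upper bound for Horn correspondents}

We now show that Theorem~\ref{t:two} needs both of its diamonds.

\begin{theorem}\label{t:upper}
For finite unimodal sets $\Sigma$ with universal Horn correspondents, completeness of $\SPi+\Sigma$ is decidable with an oracle for the halting problem. In particular, this problem is not $\Pi^0_2$-hard.
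\end{theorem}

Call an sp-implication \emph{linear} if each of its variables occurs exactly once in the antecedent. For a formula $\alpha$, let $\alpha^*$ be obtained by giving each occurrence of a variable a new variable of its own, called a \emph{copy} of the old one. A \emph{linearisation} of $\alpha\to\beta$ is an implication $\alpha^*\to\beta'$, where $\beta'$ is obtained from $\beta$ by replacing each occurrence of a variable with one of its copies in $\alpha^*$. A linearisation is linear and has $\alpha\to\beta$ as a substitution instance.

\begin{lemma}\label{l:lin}
If $L$ is axiomatised by linear implications, then every member of $L$ has a linearisation in $L$.
\end{lemma}

\begin{proof}
We use induction on derivations. All axioms, including those of the calculus, are linear. To linearise a substitution instance of an axiom, substitute the formulas $\varrho^*$, with disjoint sets of variables, instead of the given formulas $\varrho$. The rules for $\land$ and $\D$ preserve linearisations. Finally, suppose that $\alpha^*\to\beta'$ and $\beta^*\to\gamma'$ are linearisations in $L$. Apply to the second one the substitution that turns $\beta^*$ into $\beta'$, and compose. The result is a linearisation of $\alpha\to\gamma$.
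\end{proof}

\begin{proposition}\label{p:fmp}
Suppose that a unimodal spi-logic $L$ is axiomatised by linear implications or contains $\D^h\top\to q$ for some $h$. Then every sp-implication outside $L$ is refuted in a finite SLO validating $L$.
\end{proposition}

\begin{proof}
Fix $\sigma\to\tau$ outside $L$, and consider the algebra of formulas in its variables. Let $\approx$ be equivalence in $L$. It suffices to find a congruence $\equiv$ of finite index that contains $\approx$ and separates $\sigma$ from $\sigma\land\tau$: the quotient is then the required SLO. Note that the formulas of any bounded depth form finitely many $\approx$-classes.

If $L$ contains $\D^h\top\to q$, then all formulas of depth at least $h$ are equivalent, and we can take $\approx$ itself. So let $L$ be axiomatised by linear implications, and let $D$ be the depth of $\sigma\land\tau$.

\emph{Case} 1: in no member of $L$ is the consequent deeper than the antecedent. Then $\approx$ preserves depth. Put $\alpha\equiv\alpha'$ iff $\alpha\approx\alpha'$ or both formulas have depth greater than $D$. This congruence is as required.

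If Case 1 fails, substituting $\top$ for all variables shows that $L$ contains $\D^h\top\to\D^{h+1}\top$ for some $h$. We assume this from now on. Then every variable-free formula is equivalent to some $\D^n\top$ with $n\le h$, and it is implied by every formula of depth at least $h$. Let $v(\alpha)$ be the greatest number of diamonds above a variable in $\alpha$, or $-\infty$ if there are no variables.

\emph{Case} 2: $v(\beta)\le v(\alpha)$ for all $\alpha\to\beta$ in $L$. Proceed as in Case 1, with $v$ in place of depth. The index is finite, since a formula with $v(\alpha)\le D$ is equivalent to one of depth at most $D+h+1$.

\emph{Case} 3: $v(\beta)>v(\alpha)$ for some $\alpha\to\beta$ in $L$. We begin with an observation. Suppose a linear implication in $L$ has an antecedent of depth $e$, and some variable occurs under $d$ diamonds in the antecedent and under $d'$ diamonds in the consequent. Substitute $\D^eq$ for this variable and $\top$ for the others. The antecedent then follows from $\D^{d+e}q$, and so
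\begin{equation}\label{e:shift}
(\D^{d+e}q\to\D^{d'+e}q)\in L.
\end{equation}
By Lemma~\ref{l:lin} and the assumption of this case, $L$ thus contains $\D^aq\to\D^{a+c}q$ for some $a$ and some $c>0$.

Let $J=\{\alpha\mid(\alpha\to\tau)\in L\}$. We take for $\equiv$ the Myhill--Nerode congruence of $J$: $\alpha\equiv\alpha'$ iff, for all contexts $C[\cdot]$, we have $C[\alpha]\in J$ just in case $C[\alpha']\in J$. It contains $\approx$ and separates $\sigma$ from $\sigma\land\tau$. We show that its index is finite.

\begin{claim}\label{c:period}
There are $T$ and $c'>0$ such that $\D^T\alpha\equiv\D^{T+c'}\alpha$ for all $\alpha$.
\end{claim}

\begin{proof}
Suppose that some linear implication in $L$ has a variable with $d'<d$ as above. By \eqref{e:shift}, $L$ contains $\D^{b+f}q\to\D^bq$ for some $b$ and some $f>0$. Then $\D^T\alpha\approx\D^{T+cf}\alpha$ for $T=\max(a,b)$.

Otherwise, let $\gamma\in J$, and take a linearisation $\gamma^*\to\tau'$ in $L$. Every variable of $\tau'$ occurs in $\gamma^*$ under at most $D$ diamonds. So $\gamma$ stays in $J$ when any of its variable occurrences under more than $D$ diamonds are replaced by $\top$. Conversely, $\gamma$ implies the result of such a replacement. Hence, for $T>\max(D,h)$, we have $\D^T\alpha\equiv\D^h\top$ for all $\alpha$, and we can take $c'=1$.
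\end{proof}

\begin{claim}\label{c:thin}
For each $k$, the formulas with at most $k$ occurrences of variables form finitely many $\equiv$-classes.
\end{claim}

\begin{proof}
We use induction on $k$. We have already dealt with $k=0$. Given $\alpha$ with $k\ge1$ occurrences, descend from its top through diamonds and through conjunctions that have a variable-free conjunct. We arrive at a subformula $\gamma$ that is a variable or a conjunction of two formulas with fewer than $k$ occurrences each. There are finitely many classes of such $\gamma$. A variable-free conjunct next to a formula of depth at least $h$ can be dropped. Therefore
\[
\alpha\approx\D^n\bigl(\nu_j\land\D(\nu_{j-1}\land\dots\D(\nu_0\land\gamma)\dots)\bigr)
\]
for some $n$, some $j\le h$ and variable-free $\nu_0,\dots,\nu_j$. By Claim~\ref{c:period}, only finitely many classes arise.
\end{proof}

Let $k$ be the number of variable occurrences in $\tau$. A \emph{thinning} of $\alpha$ is obtained by replacing all but at most $k$ of its variable occurrences with $\top$. The formula $\alpha$ implies each of its thinnings. A linearisation of $C[\alpha]\to\tau$ has at most $k$ variables in its consequent. So, by Lemma~\ref{l:lin}, $C[\alpha]\in J$ iff $C[\alpha^\circ]\in J$ for some thinning $\alpha^\circ$ of $\alpha$. The class of $\alpha$ is thus determined by the set of classes of its thinnings. By Claim~\ref{c:thin}, there are finitely many such sets.
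\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Call a finite set $\Sigma'$ \emph{tame} if it consists of linear implications or contains some $\D^h\top\to q$. By Proposition~\ref{p:fmp}, both $\Sigma'\vdash\iota$ and its negation are recursively enumerable for tame $\Sigma'$. So this relation is decidable, uniformly in $\Sigma'$. Since $\Sigma'\models_\Kr\iota$ is recursively enumerable, completeness of $\SPi+\Sigma'$ is a $\Pi^0_1$ condition on tame sets.

Now let $\Sigma$ have a universal Horn correspondent. We show that there is a tame $\Sigma'$ such that
\begin{equation}\label{e:tame}
\Sigma\models_\Kr\Sigma'\quad\text{and}\quad\Sigma'\vdash\Sigma.
\end{equation}
If some antecedent in $\Sigma$, of depth $h$, is unsatisfiable in the frames for $\Sigma$, then so is $\D^h\top$. In this case we take $\Sigma'=\Sigma\cup\{\D^h\top\to q\}$.

Otherwise, it is enough to find, for each $\sigma\to\tau$ in $\Sigma$, a linearisation that is valid in the frames for $\Sigma$. Every variable of $\tau$ occurs in $\sigma$, for otherwise we could refute $\sigma\to\tau$ by making that variable false everywhere. So the finite list of linearisations $\sigma^*\to\tau_i$ is non-empty. Suppose that each of them fails at a point $w_i$ of a model $\mathfrak M_i$ based on a frame for $\Sigma$. Horn sentences are preserved under direct products, so the product of the $\mathfrak M_i$ is also based on a frame for $\Sigma$. It satisfies $\sigma^*$ at $w=(w_i)_i$.

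Interpret each variable of $\sigma$ in the product by the union of its copies. Then $\sigma$ holds at $w$, and hence so does $\tau$. Choosing witnesses for the diamonds in $\tau$, and a true copy for each occurrence of a variable, we find that some $\tau_i$ holds at $w$. Projecting to $\mathfrak M_i$, we see that $\tau_i$ holds at $w_i$, which is a contradiction.

Condition \eqref{e:tame} is recursively enumerable, so we can compute $\Sigma'$ from $\Sigma$ by search. The two sets have the same frames. Therefore $\SPi+\Sigma$ is complete iff $\Sigma\vdash\Sigma'$ and $\SPi+\Sigma'$ is complete. The first condition is $\Sigma^0_1$ and the second is $\Pi^0_1$.
\end{proof}

\section{Conclusion}\label{s:concl}

Completeness of spi-logics is $\Pi^0_2$-complete. For universal Horn correspondents, it is undecidable with one diamond, and two is the least number of diamonds for which it is $\Pi^0_2$-hard. We have not determined the exact degree for one diamond. The proof of Theorem~\ref{t:upper} uses the Horn assumption only through closure under direct products. So a $\Pi^0_2$-hardness proof would have to use frame classes without this closure property.

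\begin{question}
Is completeness of arbitrary finitely axiomatised unimodal spi-logics $\Pi^0_2$-hard? Is it recursively enumerable for unimodal logics with universal Horn correspondents?
\end{question}

Our reduction to two diamonds introduces equality and a negative clause, neither of which is needed in Theorem~\ref{t:pi2}.

\begin{question}
Does Theorem~\ref{t:two} hold for sets of Horn-implications?
\end{question}

\end{document}
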